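\documentclass{amsart}
\usepackage[margin=110pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}

\title{The Complexity of Differential and Separably Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
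\baselineskip 15pt

\begin{abstract}
We prove that, in every positive characteristic, deciding the consistency of a system of ordinary algebraic differential equations is $\PSPACE$-complete, and that so is deciding the solvability of polynomial equations over an imperfect separably closed field. This determines the complexity of the existential parts of the theories of Wood and of Ershov. We also show that, in degree of imperfection two, the problem becomes $\NEXP$-hard when higher derivations are allowed.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how hard it is to decide whether a system of ordinary algebraic differential equations in characteristic $p$ has a solution. Seidenberg's elimination theory \cite{sei} shows that the problem is decidable. Wood \cite{wood} introduced the differentially closed fields of characteristic $p$, in which every consistent system can be solved. These fields are separably closed and imperfect, and the theory of separably closed fields was shown to be decidable by Ershov \cite{ers}.

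For equations without derivatives much is known about the cost of deciding. Solvability over an algebraically closed field is $\NP$-hard and lies in $\PSPACE$ \cite{ier}. Recent preprints place it in the counting hierarchy \cite{ags}, and do the same for the existential theory of the reals \cite{oai}. For differential equations in characteristic zero, Grigoriev \cite{gri} gave an elimination procedure of elementary complexity, and \cite{djs}, \cite{opv} give doubly exponential bounds for the number of differentiations needed to exhibit an inconsistency. In characteristic $p$ no number of differentiations suffices (Example \ref{ex.power}). We know of no singly exponential algorithm there, for differential or for separably closed fields, and of no lower bound for their existential theories beyond the one inherited from algebraically closed fields.

We close this gap from both sides. Let us set up the two problems. A prime $p$ is fixed throughout, and all fields have characteristic $p$.
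\begin{itemize}
\item[$(\mathrm{D}_p)$] Given an existential sentence in the language of rings with operators $\partial_1,\dots,\partial_r$, decide whether it holds in some field with $r$ derivations. The derivations are not required to commute.
\item[$(\mathrm{S}_p)$] Given an existential sentence in the language of rings with constants $t_1,\dots,t_r$, decide whether it holds in a separably closed field in which $t_1,\dots,t_r$ are $p$-independent.
\end{itemize}
For $r=1$ the first problem is the existential theory of differentially closed fields of characteristic $p$. The answer to the second does not depend on the field (Lemma \ref{l.sep}). Our main result is the following.

\begin{theorem}\label{t.main}
The problems $(\mathrm{D}_p)$ and $(\mathrm{S}_p)$ are $\PSPACE$-complete under polynomial time many-one reductions. This holds for each fixed $r\geq 1$, and also when $r$ is part of the input.
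\end{theorem}

The upper bound is Theorem \ref{t.upper}. It rests on the geometric description of solutions used by Pierce and Pillay \cite{pp}: one looks for a subvariety whose tangent space satisfies given linear conditions. If a component does not satisfy them, its solutions lie on a smaller subvariety, and one starts again. The equations of a component can have exponentially larger degree than those of the system, so that this recursion is at first sight doubly exponential. We show that equations of only slightly larger degree already give the tangent spaces of two thirds of the components, counted by degree (Proposition \ref{p.third}). The proof compares the bounds on Hilbert functions of Chardin \cite{cha} and of Chardin and Philippon \cite{cp}; we reprove the cases that we need. Related estimates control the degrees of defining equations in work of Walsh \cite{wal}. The Frobenius map then turns each step of the recursion into linear algebra, and no factorization is needed.

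The last section contains the lower bounds. We evaluate quantified Boolean formulas by Cartier operators, which are existentially definable as soon as one has an element that is not a $p$-th power; see Theorem \ref{t.hard}. A single differential equation $\partial t=1$ is thus enough for $\PSPACE$-hardness. Finally, we show that in degree of imperfection two the existential theory in the language of higher derivations of Messmer and Wood \cite{mw} is $\NEXP$-hard; see Theorem \ref{t.hasse}. We prove nothing about characteristic zero, and no upper bound for several commuting derivations in general.

\section{First order systems}

Let $R=\FF_p[z_1,\dots,z_N]$, with $N\geq1$, and let $R_{\leq m}$ be the space of polynomials of degree at most $m$. For $F\subset R$ we write $V(F)\subset \Spec R$ for its zero set. For a closed set $Y$ we write $I(Y)$ for its radical ideal and put $I(Y)_{\leq m}=I(Y)\cap R_{\leq m}$. The \emph{degree} of $Y$ is the sum of the degrees of its irreducible components over $\overline{\FF}_p$.

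We use two facts from \cite{hei}. If $F\subset R_{\leq\delta}$ with $\delta\geq1$, then $\deg V(F)\leq \delta^N$. If $\deg Y\leq D$, then $Y$ is the zero set of $I(Y)_{\leq D}$. The second fact descends from $\overline{\FF}_p$ to $\FF_p$ because $\FF_p$ is perfect.

\subsection{Admissible points}
A \emph{first order system} of degree at most $d$ consists of a finite set $F\subset R_{\leq d}$ and of finitely many linear equations
\begin{equation}\label{eq.lin}
\sum_{a=1}^r\sum_{j=1}^N \alpha_{l,a,j}\,v_{a,j}=\beta_l,\qquad \alpha_{l,a,j},\ \beta_l\in R_{\leq d},
\end{equation}
in $rN$ unknowns $v_{a,j}$. A \emph{solution} is a field $E$ with derivations $\partial_1,\dots,\partial_r$, together with a zero $x\in E^N$ of $F$ such that $v_{a,j}=\partial_a x_j$ satisfies \eqref{eq.lin} evaluated at $x$.

We call a point $z\in V(F)$ \emph{admissible} if its residue field $\kappa(z)$ has derivations which make the tautological point of $\kappa(z)^N$ a solution. An irreducible closed subset of $V(F)$ is admissible if its generic point is.

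For a finite set $G\subset R$, let $\Jac(G)$ be its Jacobian matrix. Consider the linear system formed by \eqref{eq.lin} and the equations
\begin{equation}\label{eq.tan}
\sum_{j=1}^N\frac{\partial g}{\partial z_j}\,v_{a,j}=0,\qquad g\in G,\quad 1\leq a\leq r.
\end{equation}
We denote its coefficient matrix by $A(G)$ and its augmented matrix by $M(G)$. They have $rN$ and $rN+1$ columns. If $G$ is a vector space, we use a basis of it. We write $\rk_z$ for the rank at a point $z$, and $\rk_Z$ for the rank at the generic point of $Z$. The minor of size zero is $1$.

\begin{lemma}\label{l.adm}
Let $z\in V(F)$ be a point of codimension $c$ in $\Spec R$, and let $G\subset R$ be a finite set vanishing at $z$.
\begin{itemize}
\item[i)] We have $\rk_z\Jac(G)\leq c$, with equality if and only if $G$ generates the maximal ideal of the local ring at $z$.
\item[ii)] If $z$ is admissible, then $\rk_z M(G)=\rk_z A(G)$. The converse holds if $\rk_z\Jac(G)=c$.
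\item[iii)] The system has a solution if and only if it has an admissible point.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\pp\subset R$ be the prime ideal of $z$ and let $\mm=\pp R_\pp$. Since the ground field is perfect, the gradient embeds the $c$-dimensional space $\mm/\mm^2$ into $\kappa(z)^N$. This gives i), by Nakayama's lemma.

For a field $E\supset\kappa(z)$, the derivations $\kappa(z)\to E$ correspond to the vectors of $E^N$ orthogonal to the gradients at $z$ of all elements of $\pp$. Taking $E=\kappa(z)$ gives ii).

An admissible point is a solution by definition. Conversely, let $x\in E^N$ be a solution and let $z$ be its image in $\Spec R$. Let $G_0$ generate the prime ideal of $z$. The linear system with matrix $M(G_0)(z)$ is solvable over $E$, hence over $\kappa(z)$. So $z$ is admissible by ii).
\end{proof}

\begin{example}\label{ex.power}
Consider the equations $\partial t=1$ and $(x^p-t)^p=0$. They have no solution in a field, since $t=x^p$ forces $\partial t=0$. They do have a solution in the non-zero differential ring $\FF_p[t,x]/((x^p-t)^p)$, with $\partial=\partial/\partial t$. Hence they generate a proper differential ideal.
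\end{example}

\subsection{Existential sentences}
The following description of separable points is standard.

\begin{lemma}\label{l.sep}
Let $K$ be separably closed and let $t_1,\dots,t_r\in K$ be $p$-independent. A finite set $F\subset\FF_p[t_1,\dots,t_r,x_1,\dots,x_n]$ has a zero $x\in K^n$ if and only if the first order system
\[
F=0,\qquad \partial_a t_a=1,\qquad \partial_a t_b=0\quad (a\neq b),
\]
in which the $t_a$ are regarded as unknowns, has a solution.
\end{lemma}
\begin{proof}
Elements $t_1,\dots,t_r$ of a field are $p$-independent if and only if the field has derivations as in the statement. This proves the direct implication.

Conversely, let $z$ be an admissible point. The $t_a$ are $p$-independent in $\kappa(z)$. Hence they are algebraically independent, and $\kappa(z)$ is separable over $\FF_p(t_1,\dots,t_r)$. So $\kappa(z)$ is the function field of a generically smooth subvariety of $\{F=0\}$ over $\FF_p(t_1,\dots,t_r)$. Such a variety has a dense set of points in every separably closed extension of its ground field.
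\end{proof}

\begin{corollary}\label{c.red}
If the existence of a solution of a first order system of degree at most $2$ can be decided in polynomial space, then $(\mathrm{D}_p)$ and $(\mathrm{S}_p)$ lie in $\PSPACE$.
\end{corollary}
\begin{proof}
We can run through the truth assignments to the atomic formulas in polynomial space, so we need only treat conjunctions of equations and inequations. Introduce an unknown for each subterm. Each ring operation gives an equation of degree at most $2$. An inequation $z_i\neq z_j$ gives $(z_i-z_j)w=1$, with a new unknown $w$. A relation $\partial_a z_i=z_j$ is the linear equation $v_{a,i}=z_j$. This treats $(\mathrm{D}_p)$, and Lemma \ref{l.sep} treats $(\mathrm{S}_p)$.
\end{proof}

\begin{example}
Take $\partial t=1$ and $x^p+ty^p=0$. This surface is irreducible and not admissible, since differentiating gives $y^p=0$. Its singular line $x=y=0$ is admissible. So it is not enough to examine the components of $V(F)$, or even all of its smooth points.
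\end{example}

\section{Equations of components}

\subsection{Isolated zeros}
The next lemma is classical. We recall its proof by the Bezoutian; cf. \cite{ss}.

\begin{lemma}\label{l.span}
Let $E$ be an infinite field and let $F\subset E[y_1,\dots,y_c]$ consist of polynomials of degree at most $\delta$, with $\delta\geq1$. Let $\mm_1,\dots,\mm_s$ be distinct maximal ideals which are isolated points of $V(F)$. Then the monomials of degree at most $c(\delta-1)$ span $\prod_i (E[y]/(F))_{\mm_i}$ over $E$.
\end{lemma}
\begin{proof}
By prime avoidance there are $E$-linear combinations $f_1,\dots,f_c$ of the elements of $F$ such that each $\mm_i$ is isolated in $V(f_1,\dots,f_c)$. It suffices to treat the finite dimensional algebra $B=\prod_i(E[y]/(f_1,\dots,f_c))_{\mm_i}$. Extending scalars, we may assume that $E$ is algebraically closed. Write
\[
f_i(y)-f_i(y')=\sum_j a_{ij}(y,y')\,(y_j-y'_j),\qquad \deg a_{ij}\leq\delta-1,
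\]
and let $\Delta$ be the image of $\det(a_{ij})$ in $B\otimes_E B$. By Cramer's rule $(b\otimes1-1\otimes b)\Delta=0$ for all $b\in B$. Hence the map
\[
\theta\colon \mathrm{Hom}_E(B,E)\to B,\qquad \ell\mapsto(\mathrm{id}\otimes\ell)(\Delta),
\]
is $B$-linear. Its image consists of classes of polynomials of degree at most $c(\delta-1)$, so it is enough to show that $\theta$ is injective.

A non-zero submodule of $\mathrm{Hom}_E(B,E)$ contains the evaluation at some point $P$ of $\Spec B$. The image of this evaluation is $\det(a_{ij}(y,P))$. This is the determinant of a matrix which expresses the regular sequence $(f_i)$ in terms of the regular parameters $y_j-y_j(P)$. Such a determinant generates the socle of the complete intersection $B_P$ \cite{wie}, and in particular it is not zero.
\end{proof}

\subsection{Hilbert functions}
Put $k=\overline{\FF}_p$. For a closed subset $Y$ of affine $N$-space over $k$, let $H_Y(m)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $m$.

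Let $Z$ be irreducible of dimension $e$, and let $u_1,\dots,u_e$ be general linear forms. They have no common zero on the part at infinity of $Z$, so they define a finite map from the projective closure of $Z$ to projective $e$-space, of degree $\deg Z$. They are also coordinates on the tangent space at a chosen smooth point, so the map is separable.

\begin{lemma}[Chardin \cite{cha}]\label{l.upper}
If $Y$ has pure dimension $e$, then
\[
H_Y(m)\leq \deg Y\cdot\binom{m+e}{e}.
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is irreducible, of degree $D$. Choose $u$ as above and a fibre of $u$ consisting of $D$ points at which $u$ is \'etale. Let $h$ be a polynomial of degree at most $m$. Its norm is a polynomial in $u$ of degree at most $mD$. If $h|_Y$ vanishes to order at least $m+1$ at each point of the fibre, then the norm vanishes to order at least $(m+1)D$ at the image point. So the norm is zero, and $h|_Y=0$. This vanishing amounts to $D\binom{m+e}{e}$ linear conditions on $h$.
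\end{proof}

\begin{proposition}\label{p.third}
Let $F\subset R_{\leq\delta}$, with $\delta\geq1$, and let $Y$ be a union of irreducible components of $V(F)$ of dimension $e$. Put $c=N-e$, $m=N^2\delta$ and $G=I(Y)_{\leq m}$. Let $Y'$ be the union of the components $Z$ of $Y$ with $\rk_Z\Jac(G)<c$. Then
\[
\deg Y'\leq\tfrac13\deg Y.
\]
\end{proposition}
\begin{proof}
We may assume $c\geq1$. Since $\FF_p$ is perfect, the formation of $G$ and $Y'$ commutes with the extension of scalars to $k$, and we work over $k$. Choose linear coordinates $u_1,\dots,u_e,y_1,\dots,y_c$, with $u$ general for every component of $Y$, and put $E=k(u)$. Each component $Z$ of $Y$ gives a maximal ideal $\mm_Z$ of $E[y]$. It is an isolated point of the zero set of $F$ over $E$, and its residue field has degree $\deg Z$ over $E$.

If $Z\not\subset Y'$, put $\qq_Z=\mm_Z$. If $Z\subset Y'$, then $G$ does not span $\mm_Z/\mm_Z^2$ over the residue field, as in Lemma \ref{l.adm} i). In this case we choose an ideal $\qq_Z$ with
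\[
(G)+\mm_Z^2\subset\qq_Z\subset\mm_Z,\qquad \mathrm{length}(\mm_Z/\qq_Z)=1.
\]
The algebra $B=\prod_Z E[y]/\qq_Z$ has dimension $\deg Y+\deg Y'$ over $E$.

We have $F\subset G\subset\qq_Z$ for every $Z$. By Lemma \ref{l.span}, $B$ has an $E$-basis consisting of monomials in $y$ of degree at most $\sigma=c(\delta-1)$, and $\sigma<m$. The products of these monomials with the monomials in $u$ of degree at most $m-\sigma$ are linearly independent over $k$ in $B$. Since $G$ maps to zero in $B$, they remain independent modulo $G$, that is, as functions on $Y$. Together with Lemma \ref{l.upper} this gives
\[
(\deg Y+\deg Y')\binom{m-\sigma+e}{e}\leq H_Y(m)\leq\deg Y\cdot\binom{m+e}{e}.
\]
Now $e\sigma\leq ec\delta\leq m/4$, and therefore
\[
\binom{m-\sigma+e}{e}\Big/\binom{m+e}{e}=\prod_{j=1}^e\Big(1-\frac{\sigma}{m+j}\Big)\geq 1-\frac{e\sigma}{m}\geq\frac34.
\]
Hence $\deg Y+\deg Y'\leq\frac43\deg Y$.
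\end{proof}

\subsection{A filtration of the components}\label{s.filt}
Let $F\subset R_{\leq\delta}$ and $0\leq e\leq N$. Let $Y_0$ be the union of all irreducible components of $V(F)$ of dimension $e$. Define inductively
\begin{equation}\label{eq.filt}
G_i=I(Y_i)_{\leq N^2\delta},\qquad Y_{i+1}=Y_i',
\end{equation}
with the notation of Proposition \ref{p.third}.

\begin{corollary}\label{c.filt}
For each component $Z$ of $V(F)$ of dimension $e$ there is an index $i\leq N\log_3\delta$ such that $Z\subset Y_i$ and $\rk_Z\Jac(G_i)=N-e$.
\end{corollary}
\begin{proof}
We have $\deg Y_i\leq 3^{-i}\delta^N$, so $Y_i$ is empty for $i>N\log_3\delta$. Take the last $i$ with $Z\subset Y_i$.
\end{proof}

\section{The decision procedure}

\subsection{Parallel linear algebra}
Let $\ell$ be the length of the input. We call a quantity \emph{moderate} if it is at most $2^{\ell^{O(1)}}$. We call a computation \emph{shallow} if it is performed by Boolean circuits of moderate size and of depth $\ell^{O(1)}$, which can be described in space $\ell^{O(1)}$. Any output bit of a shallow computation can be found in polynomial space \cite{bor}. Given shallow computations with common bounds, we may run a moderate number of them in parallel, or polynomially many in succession, and the result is shallow.

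A polynomial of moderate degree in $\ell^{O(1)}$ variables over $\FF_p$ has a moderate number of coefficients. We store all of them, and then addition and multiplication are shallow. For matrices of moderate size with such entries, determinants are shallow by Berkowitz's division-free algorithm \cite{ber}. Ranks over the fraction field are shallow by Mulmuley's algorithm \cite{mul}, which computes a characteristic polynomial with one more indeterminate. Bases, maximal non-singular submatrices and kernels are obtained from ranks and minors \cite{bgh}, so these are shallow as well.

For finite sets $F,H\subset R$ and $e\geq0$, let $C_e(F,H)$ be the union of those irreducible components of $V(F)$ which have dimension at least $e$ and are not contained in $V(H)$.

\begin{proposition}\label{p.comp}
Suppose that $N\leq\ell^{O(1)}$, that $F,H\subset R_{\leq D}$, and that $D$, $|F|$ and $|H|$ are moderate. Then for $m\leq D$ a basis of $I(C_e(F,H))_{\leq m}$ is obtained by a shallow computation.
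\end{proposition}
\begin{proof}
We may assume $D\geq1$. Let $u$ range over the sets of $e$ coordinates, and let $y$ denote the remaining coordinates. A component has dimension at least $e$ if and only if some $u$ is algebraically independent on it. Therefore $h\in R_{\leq m}$ vanishes on $C_e(F,H)$ if and only if
\begin{equation}\label{eq.rad}
hg\in\sqrt{F\cdot\FF_p(u)[y]}\qquad\text{for all $u$ and all $g\in H$.}
\end{equation}

Fix $u$ and $g$, and put $w=hg$. We use the effective Nullstellensatz \cite{kol}: if polynomials of degree at most $D'$, with $D'\geq3$, in at most $N+1$ variables over a field generate the unit ideal, then they do so with cofactors of degree at most $(D')^{N+1}$. Take $D'=2D+1$, and let $Q$ be the least power of $p$ with $Q\geq(D')^{N+1}$. If $w$ lies in the radical, apply this statement to $F$ and $1-Tw$, substitute $T=1/w$, and multiply by $w^Q$. It follows that $w$ lies in the radical if and only if $w^Q$ lies in the $\FF_p(u)$-span $W$ of the polynomials
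\[
y^\alpha f,\qquad f\in F,\quad |\alpha|\leq QD'.
\]

These polynomials are moderate in number and degree. Choose a maximal non-singular submatrix of their coefficient matrix. The minors bordering it give linear equations for $W$, with coefficients in $\FF_p[u]$ of moderate degree. Now the map $h\mapsto(hg)^Q$ is $\FF_p$-linear. Substituting it in these equations and expanding in monomials in $u$, we obtain a linear system over $\FF_p$ of moderate size for the coefficients of $h$.

We form these systems for all $u$ and $g$ in parallel. By \eqref{eq.rad}, their common kernel is the required space.
\end{proof}

\begin{corollary}\label{c.comp}
If $N\leq\ell^{O(1)}$ and $\delta$ and $|F|$ are moderate, then the spaces $G_i$ and $I(Y_i)_{\leq\delta^N}$ attached to \eqref{eq.filt} are obtained, for all $i\leq N\log_3\delta$, by a shallow computation.
\end{corollary}
\begin{proof}
Put $D=\delta^N$. Any union $Y$ of components of $V(F)$ is the zero set of $I(Y)_{\leq D}$. We first compute $H=I(C_{e+1}(F,\{1\}))_{\leq D}$, so that $Y_0=C_e(F,H)$. Next, $Y_{i+1}=C_e(F_i,\{1\})$, where $F_i$ consists of a basis of $I(Y_i)_{\leq D}$ and the minors of $\Jac(G_i)$ of size $N-e$. So we apply Proposition \ref{p.comp} polynomially many times, with bounds that do not depend on $i$.
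\end{proof}

\subsection{Descent on the dimension}

\begin{theorem}\label{t.upper}
The existence of a solution of a first order system of degree at most $2$ can be decided in polynomial space. Consequently $(\mathrm{D}_p)$ and $(\mathrm{S}_p)$ lie in $\PSPACE$.
\end{theorem}
\begin{proof}
Let the system be given by $F$ and \eqref{eq.lin}. Put
\[
\delta_N=2,\qquad \delta_{e-1}=(rN+1)N^2\,\delta_e .
\]
The numbers $\delta_N,\dots,\delta_0$ are moderate. We describe a procedure which makes some choices and constructs sets
\[
F=F^{(N)}\subset F^{(N-1)}\subset\dots\subset F^{(0)},\qquad F^{(e)}\subset R_{\leq\delta_e}.
\]
For $e=N,N-1,\dots,0$, it performs the following steps.
\begin{itemize}
\item[a)] Compute the sets $Y_i$ and the spaces $G_i$ of \S\ref{s.filt} for the data $F^{(e)}$, $\delta_e$, $e$.
\item[b)] For each pair $(i,\rho)$ with $0\leq i\leq N\log_3\delta_e$ and $0\leq\rho\leq rN$, \emph{record} the union of the components $Z$ of $Y_i$ such that
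\begin{equation}\label{eq.test}
\rk_Z\Jac(G_i)\geq N-e,\qquad \rk_Z M(G_i)\leq\rho\leq\rk_Z A(G_i).
\end{equation}
\item[c)] If $e>0$, choose a set $\Sigma_e$ of such pairs. Form $F^{(e-1)}$ by adding to $F^{(e)}$ the minors of $M(G_i)$ of size $\rho+1$, for all $(i,\rho)\in\Sigma_e$.
\end{itemize}
The entries of $M(G_i)$ have degree at most $N^2\delta_e$, so the new polynomials have degree at most $\delta_{e-1}$. We accept if, for some sequence of choices, some recorded set is not empty.

By Lemma \ref{l.adm}, a component satisfying \eqref{eq.test} is admissible. Conversely, by Corollary \ref{c.filt} and Lemma \ref{l.adm}, every admissible component of $V(F^{(e)})$ of dimension $e$ satisfies \eqref{eq.test} for some $(i,\rho)$ with $Z\subset Y_i$. So step b) records exactly the admissible components of $V(F^{(e)})$ of dimension $e$. In particular we accept only if there is a solution.

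Now let $z$ be an admissible point. We claim that, for suitable choices, $z$ lies on a recorded set. As long as this has not happened, we maintain the following property:
\begin{equation}\label{eq.inv}
z\in V(F^{(e)}),\ \text{and all components of $V(F^{(e)})$ through $z$ have dimension $\leq e$.}
\end{equation}
It holds for $e=N$. Assume it for some $e>0$, and assume that no component of dimension $e$ through $z$ is admissible. For each such component $Z$, choose $i$ as in Corollary \ref{c.filt} and put $\rho=\rk_Z A(G_i)$. Let $\Sigma_e$ be the set of the pairs $(i,\rho)$ so obtained.

Consider one such $Z$ and its pair. The space $G_i$ vanishes on $Z$, hence at $z$. Since $z$ is admissible and ranks do not increase under specialization,
\[
\rk_z M(G_i)=\rk_z A(G_i)\leq\rho.
\]
Thus $z\in V(F^{(e-1)})$. On the other hand $Z$ is not admissible, so $\rk_Z M(G_i)=\rho+1$ by Lemma \ref{l.adm} ii). Thus $Z\not\subset V(F^{(e-1)})$. Each component of $V(F^{(e-1)})$ through $z$ lies in a component of $V(F^{(e)})$ through $z$, and we have just seen that it is not equal to one of dimension $e$. This proves \eqref{eq.inv} for $e-1$. If we reach $e=0$, then $\{z\}$ is itself an admissible component, and it is recorded. The claim follows. By Lemma \ref{l.adm} iii), the procedure is correct.

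It remains to bound the space. Each $\Sigma_e$ is a subset of a set of polynomial size, because $\log\delta_e\leq\ell^{O(1)}$. So we can run through all sequences of choices in polynomial space. Fix one of them. Step a) is shallow by Corollary \ref{c.comp}. The set recorded in step b) is $C_e(F',H')$, where $F'$ consists of equations for $Y_i$ and the minors of $M(G_i)$ of size $\rho+1$, and $H'$ consists of the products of a minor of $\Jac(G_i)$ of size $N-e$ with a minor of $A(G_i)$ of size $\rho$. Proposition \ref{p.comp} decides whether $1$ vanishes on this set, that is, whether it is empty.

All the minors in b) and c) have polynomial size. They are taken from matrices whose number of rows is at most $\ell+r\dim R_{\leq N^2\delta_0}$. So their number has a moderate bound independent of $e$, and so has $|F^{(e)}|$. The $N+1$ rounds therefore form a shallow computation. The last assertion follows from Corollary \ref{c.red}.
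\end{proof}

\begin{corollary}\label{c.closure}
For a first order system of degree at most $2$ and length $\ell$, the Zariski closure of the set of admissible points has degree at most $2^{\ell^{O(1)}}$. Equations for it can be computed in polynomial working space.
\end{corollary}
\begin{proof}
The preceding proof shows that this closure is the union of the recorded sets over all sequences of choices. These sets are moderate in number, and each has degree at most $\delta_0^N$. Let $D$ be the resulting moderate bound for the degree of their union. The required equations form the intersection of the spaces $I(Y)_{\leq D}$ over the recorded sets $Y$, and this is computed by Proposition \ref{p.comp}.
\end{proof}

\section{Cartier operators and lower bounds}

\subsection{Quantified Boolean formulas}
Every $a\in\FF_p[t]$ can be written uniquely as
\begin{equation}\label{eq.cart}
a=\sum_{i=0}^{p-1}t^i\,\lambda_i(a)^p,\qquad \lambda_i(a)\in\FF_p[t].
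\end{equation}
The maps $\lambda_i$ are the Cartier operators, familiar from Christol's theorem \cite{chr}. If $q=p^k$ and $a=\sum_{i<q}t^ic_i^q$, then
\[
\lambda_0^k(a)=c_0,\qquad \lambda_{p-1}^k(a)=c_{q-1}.
\]
We combine them with the arithmetization of quantified Boolean formulas \cite{sha}. They play the part of the summation gates in Poizat's description of polynomial space by algebraic circuits \cite{poi}.

\begin{theorem}\label{t.hard}
From a quantified Boolean formula $\Phi$ one can compute in polynomial time a system $S_\Phi$ of polynomial equations over $\FF_p[t]$ with the following properties.
\begin{itemize}
\item[i)] If $\Phi$ is true, then $S_\Phi$ has a solution in $\FF_p[t]$.
\item[ii)] If $S_\Phi$ has a solution in a field $E$, for some value $t\in E\smallsetminus E^p$, then $\Phi$ is true.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\Phi=\mathsf{Q}_nX_n\cdots\mathsf{Q}_1X_1\,\varphi$, where $\varphi$ is built from $s$ occurrences of variables by negation and conjunction. Replacing $\neg P$ by $1-P$ and conjunction by product gives a polynomial $P_0\in\FF_p[X_1,\dots,X_n]$ of degree at most $s$. Let $P_{j-1}^{0}$ and $P_{j-1}^{1}$ be obtained from $P_{j-1}$ by setting $X_j=0$ and $X_j=1$. Define $P_j\in\FF_p[X_{j+1},\dots,X_n]$ by
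\begin{equation}\label{eq.arith}
P_j=\begin{cases}P_{j-1}^0\,P_{j-1}^1&\text{if }\mathsf{Q}_j=\forall,\\[2pt]
1-(1-P_{j-1}^0)(1-P_{j-1}^1)&\text{if }\mathsf{Q}_j=\exists.\end{cases}
\end{equation}
Then $\deg P_j\leq2^js$, and the constant $P_n\in\{0,1\}$ is the truth value of $\Phi$.

Put $k=n+s$ and $q=p^k$, so that $q>2^ns$. For a polynomial $P$ in $X_{j+1},\dots,X_n$, put
\[
[P]_j=P(t,t^q,\dots,t^{q^{n-j-1}})\in\FF_p[t],
\]
and let $a_j=[P_j]_j$. Write $P_{j-1}=\sum_{i<q}X_j^iC_i$, with $C_i$ independent of $X_j$. Since the coefficients lie in $\FF_p$,
\[
a_{j-1}=\sum_{i<q}t^i\,[C_i]_j^{\,q}.
\]
Let $w=1+t+\dots+t^{q-1}$. In the product $wa_{j-1}=\sum_{i,l<q}t^{i+l}[C_i]_j^{\,q}$, the only exponent $i+l$ congruent to $q-1$ modulo $q$ is $q-1$ itself. Therefore
\begin{equation}\label{eq.eval}
\lambda_0^k(a_{j-1})=[C_0]_j=[P_{j-1}^0]_j,\qquad
\lambda_{p-1}^k(wa_{j-1})=\sum_{i<q}[C_i]_j=[P_{j-1}^1]_j.
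\end{equation}

The elements $t^{p^l}$ for $l\leq nk$, the element $a_0$, and
\[
w=\prod_{l<k}\big(1+t^{p^l}+\dots+t^{(p-1)p^l}\big)
\]
are obtained from $t$ by polynomially many ring operations. By \eqref{eq.arith} and \eqref{eq.eval}, $a_n=P_n$ is then obtained by a program of polynomial length whose steps are ring operations and Cartier operators.

Introduce an unknown for the result of each ring operation, with the corresponding equation. For each application of a Cartier operator to $a$, introduce unknowns $b_0,\dots,b_{p-1}$ with the equation $a=\sum_i t^ib_i^p$, and use the appropriate $b_i$ as the result. Finally, add the equation $a_n=1$. This is the system $S_\Phi$, and i) is clear.

If $t\in E\smallsetminus E^p$, then $1,t,\dots,t^{p-1}$ are linearly independent over $E^p$. So each equation of the program determines its new unknowns uniquely. By induction, a solution in $E$ consists of the values computed by the program. In particular $P_n=1$, which proves ii).
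\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Both problems lie in $\PSPACE$ by Theorem \ref{t.upper}. The truth of quantified Boolean formulas is $\PSPACE$-complete \cite{sm}. Theorem \ref{t.hard}, with $t=t_1$, reduces it to $(\mathrm{S}_p)$. To reduce it to $(\mathrm{D}_p)$, regard $t$ as an unknown and add the equation $\partial_1t=1$ to $S_\Phi$. This equation prevents $t$ from being a $p$-th power, and it holds in $\FF_p(t)$ with its usual derivation.
\end{proof}

\begin{corollary}
It is $\PSPACE$-complete to decide whether a system of polynomial equations over $\FF_p[t]$ has a solution in at least one completion of $\FF_p(t)$.
\end{corollary}
\begin{proof}
The derivation $d/dt$ extends to every completion. By Lemma \ref{l.sep}, a solution in a completion gives a solution in the separable closure of $\FF_p(t)$. Conversely, a finite separable extension of $\FF_p(t)$ embeds in some completion, by the Chebotarev density theorem. So the property is equivalent to solvability in the separable closure, and Theorems \ref{t.upper} and \ref{t.hard} apply.
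\end{proof}

\subsection{Higher derivations}
Let $K$ be the separable closure of $\FF_p(s,t)$. Let $D_s^{(i)}$ and $D_t^{(i)}$ be its Hasse derivatives, so that $D_s^{(i)}(s^at^b)=\binom{a}{i}s^{a-i}t^b$. Following \cite{mw}, we add to the language of rings the operators $D_s^{(p^l)}$ and $D_t^{(p^l)}$ for all $l\geq0$. We also add the constants $s$ and $t$. The index $l$ is written in unary.

\begin{theorem}\label{t.hasse}
The existential theory of $K$ in this language is $\NEXP$-hard and lies in $\EXPSPACE$. In particular it is not in $\NP$.
\end{theorem}
\begin{proof}
Let $q=p^n$. The monomials $s^it^j$ with $0\leq i,j<q$ form a basis of $K$ over $K^q$, and the operators with $l<n$ are $K^q$-linear. So an application of such an operator can be expressed in the language of rings with $q^2$ new unknowns. This turns a sentence into an instance of $(\mathrm{S}_p)$ of exponential length. The upper bound follows from Theorem \ref{t.upper}.

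For the lower bound, consider the following problem. We are given $n$, a finite set $C$, and Boolean formulas $E_{c,c'}(i,j)$ in $2n$ variables for $c,c'\in C$. We ask for a map $\chi\colon\{0,1\}^n\to C$ such that $E_{\chi(i),\chi(j)}(i,j)$ is false for all $i,j$. This problem is $\NEXP$-hard. Indeed, it contains the problem of tiling a torus of exponential side with a prescribed initial segment \cite[\S6.1]{bgg}, because equality and the successor relation on binary numbers are given by formulas of polynomial size.

Identify $\{0,1\}^n$ with the set $I$ of integers $0\leq i<q$ whose digits in base $p$ are all $0$ or $1$. For $l<n$ put
\[
\theta_l=s^{p^l}D_s^{(p^l)},\qquad \theta'_l=t^{p^l}D_t^{(p^l)}.
\]
By Lucas' theorem, these operators multiply $s^it^j$ by the $l$-th digit of $i$ and of $j$ respectively. To a Boolean formula $E(i,j)$ we attach an operator $\Theta_E$. It is $\theta_l$ or $\theta'_l$ for a variable, and
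\[
\Theta_{\neg E}=1-\Theta_E,\qquad \Theta_{E\wedge E'}=\Theta_E\circ\Theta_{E'}.
\]
For $i,j\in I$, the operator $\Theta_E$ multiplies $s^it^j$ by the truth value of $E(i,j)$. Each subformula is used once, so the graph of $\Theta_E$ has an existential definition of polynomial length.

Put
\[
u=\prod_{l<n}(1+s^{p^l})=\sum_{i\in I}s^i,\qquad v=\prod_{l<n}(1+t^{p^l})=\sum_{j\in I}t^j.
\]
Take unknowns $a_c,b_c$ for $c\in C$. The equations
\[
\theta'_la_c=0,\quad\theta_l^2a_c=\theta_la_c,\quad\theta_lb_c=0,\quad(\theta'_l)^2b_c=\theta'_lb_c\qquad(l<n)
\]
say that $a_c=\sum_{i\in I}a_{c,i}s^i$ and $b_c=\sum_{j\in I}b_{c,j}t^j$, with coefficients in $K^q$. We add the equations
\[
\sum_{c\in C}a_c=u,\qquad \Theta_{i=j}(a_cv-ub_c)=0,\qquad\Theta_{E_{c,c'}}(a_cb_{c'})=0.
\]
They say that $\sum_c a_{c,i}=1$, that $b_{c,i}=a_{c,i}$, and that $a_{c,i}\,a_{c',j}=0$ whenever $E_{c,c'}(i,j)$ is true.

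A map $\chi$ as required gives a solution, with $a_{c,i}=1$ if $\chi(i)=c$ and $a_{c,i}=0$ otherwise. Conversely, given a solution, choose for each $i$ an element $\chi(i)$ with $a_{\chi(i),i}\neq0$. This map has the required property. The last assertion follows from the nondeterministic time hierarchy theorem.
\end{proof}

\begin{remark}
We do not know the exact complexity of the theory in Theorem \ref{t.hasse}. By Theorem \ref{t.main}, its sentences cannot be translated in polynomial time into equivalent existential sentences without the higher derivations, unless $\PSPACE=\NEXP$.
\end{remark}

\end{document}
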